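\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{tikz}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\s}{\mathbf{s}}
\newcommand{\Es}{\mathcal{E}_{\s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\lb}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[MacMahon modules and height functions]{MacMahon modules of quantum toroidal superalgebras and height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained construction of the Fock and MacMahon modules of Bezerra and Mukhin over the quantum toroidal superalgebra $\Es$. The pole orders of the Cartan eigenvalues are linear in the height function of a plane $\s$-partition. One inequality then shows that the poles are simple and mark the boxes which can be added or removed. This covers all parities, levels and boundary conditions at once, with no tensor products or inductive limits.
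\end{abstract}

\maketitle

\section{Introduction}
Many modules over quantum toroidal algebras have a basis of plane partitions, in which the Cartan currents are diagonal and the other currents add or remove one box. For the quantum toroidal superalgebra $\Es$ of type $\gl_{m|n}$, $m\neq n$, defined in \cite{BM1}, \cite{BM2}, such modules were found by Bezerra and Mukhin \cite{BM}. Their main theorem says that the plane $\s$-partitions with a given horizontal boundary and a given colorless vertical boundary form a basis of a tame highest weight $\Es$-module, which is irreducible at generic level, see \cite[Theorems 5.5, 5.7, 5.8]{BM}. It is called a MacMahon module.

The proof in \cite{BM} follows the even case \cite{FJMM}. Fock modules are obtained as inductive limits of subspaces in tensor products of vector and covector representations, and MacMahon modules as inductive limits of subspaces in tensor products of Fock modules. The coproduct has poles at both stages, and their cancellation is examined case by case. Each kind of boundary needs a further construction.

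In this paper, we prove the theorem in one step, see Theorem \ref{main thm}. We encode a plane $\s$-partition by a height function on a plane lattice, whose sites are the possible zeros and poles of the Cartan eigenvalues. Two zigzag paths pass through each site. Along each path the height function is recorded by a word in $0$ and $1$ with no two adjacent ones. The order of the pole at the site is the average, over the two paths, of
\[
\sigma_2+\sigma_3-\sigma_1-\sigma_4,
\]
where $\sigma_1\sigma_2\sigma_3\sigma_4$ are the four letters nearest to the site. So the order is at most one, and it equals one exactly when a box can be added or removed there. This observation, Proposition \ref{pole prop}, does not depend on the parity or on the boundary, and it replaces the case analysis.

The proof uses only the defining relations of $\Es$, and all of them are verified, including the Serre relations. The Fock modules of \cite[Theorems 4.3--4.6]{BM} appear as irreducible quotients at special levels. The result is slightly more general than in \cite{BM}, since the two horizontal boundaries may be different.

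\medskip

Several ingredients are known. The principle that poles correspond to addable and removable boxes underlies the crystal representations of quiver Yangians \cite{LY}, \cite{GLY1} and of their toroidal versions \cite{GLY2}, \cite{NW1}, \cite{NW2}. The closest scheme to ours is that of Jimbo and Mukhin \cite{JM} in the even case. They construct a module from any set of states satisfying a list of assumptions, and we borrow their idea of fixing the matrix coefficients by ordering the boxes. Freitas and Mukhin \cite{FM} develop that approach for $\gl_n$ using non-intersecting paths. The argument that Serre relations hold automatically in an irreducible module is also standard, see \cite{JM}. We phrase it through the symbols of Feigin--Odesskii shuffle algebras, cf.\ \cite{E}, \cite[Section 5]{GLY2}, \cite{Ne}, \cite{FJM}. Diagonal slicing comes from \cite{OR}, and slicing with both horizontal and vertical strips is used in \cite{Na}, \cite{Su}. Height functions and their lattice structure go back to \cite{T}, \cite{P}. What appears to be new is the treatment of the poles by formula \eqref{order} and Proposition \ref{pole prop}, and the resulting uniform proof in the supersymmetric case.

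\medskip

The text is arranged as follows. Section \ref{alg sec} recalls $\Es$ and disposes of the quadratic and Serre relations. Section \ref{comb sec} contains the combinatorics, and Section \ref{main sec} proves the theorem. Section \ref{compare sec}, on which the proof does not depend, identifies the bases and the matrix coefficients with those of \cite{BM}.

\section{Quantum toroidal superalgebras}\label{alg sec}
\subsection{Parities}
The ground field is $\C$. Let $m\ne n$ and $N=m+n\geq3$. Let $\s=(s_t)_{t\in\Z}$ be an $N$-periodic sequence with $m$ entries $1$ and $n$ entries $-1$ in a period. Define integers $\bar t$ by $\bar0=0$ and $\bar t-\overline{t-1}=s_t$.

Elements $i\in\Z/N\Z$ are called \emph{colors} and have parity $|i|=(1-s_is_{i+1})/2$. Set
\[
A_{ii}=s_i+s_{i+1},\qquad A_{i,i-1}=A_{i-1,i}=-s_i,\qquad M_{i,i-1}=-M_{i-1,i}=s_i,
\]
and let all other entries of $A$ and $M$ be zero.

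Choose $q,d\in\C^\times$ such that $q^ad^b\neq1$ for $(a,b)\in\Z^2\setminus\{0\}$, and put $q_1=dq^{-1}$, $q_2=q^2$, $q_3=d^{-1}q^{-1}$. Let
\[
\zeta_{ij}(z,w)=\frac{d^{M_{ij}}q^{-A_{ij}}z-w}{d^{M_{ij}}z-w},\qquad
g_{ij}(z,w)=\frac{\zeta_{ij}(z,w)}{\zeta_{ji}(w,z)}=\frac{d^{M_{ij}}q^{-A_{ij}}z-w}{d^{M_{ij}}z-q^{-A_{ij}}w}.
\]
These are functions of $z/w$, identically equal to $1$ if $A_{ij}=0$. We have
\begin{equation}\label{g prop}
g_{ij}(z,w)g_{ji}(w,z)=1,\qquad g_{ij}(0,w)g_{ij}(\infty,w)=1,\qquad g_{ii}(w,w)=-(-1)^{|i|}.
\end{equation}

\subsection{Definition of \texorpdfstring{$\Es$}{Es}}
As in \cite{BM}, the superalgebra $\Es$ is generated by the coefficients of series $E_i(z),F_i(z)\in\Es[[z,z^{-1}]]$ of parity $|i|$ and of even series $K_i^\pm(z)\in\Es[[z^{\mp1}]]$. The coefficients of all $K_i^\pm(z)$ commute, and the constant terms of $K_i^+(z)$ and $K_i^-(z)$ are mutually inverse. Next,
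\begin{gather}
K_i^\pm(z)F_j(w)=g_{ij}(z,w)F_j(w)K_i^\pm(z),\qquad E_j(w)K_i^\pm(z)=g_{ij}(z,w)K_i^\pm(z)E_j(w),\label{KF}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(w/z)\big(K_i^+(w)-K_i^-(w)\big).\label{EF}
\end{gather}
Here $g_{ij}$ is expanded in $z^{\mp1}$, the bracket is the supercommutator, and $\delta(z)=\sum_{r\in\Z}z^r$.

The remaining relations are imposed for $X=E$ (upper signs) and for $X=F$ (lower signs). The \emph{quadratic relations} are $[X_i(z),X_j(w)]=0$ if $A_{ij}=0$, and otherwise
\[
(d^{M_{ij}}z-q^{\pm A_{ij}}w)X_i(z)X_j(w)=(-1)^{|i||j|}(d^{M_{ij}}q^{\pm A_{ij}}z-w)X_j(w)X_i(z).
\]
For a product $Y$ of currents of colors $j_1,j_2,\dots$ put
\[
\lb{X_i(z),Y}=X_i(z)Y-(-1)^{|i||Y|}q^{\sum_aA_{ij_a}}YX_i(z),
\]
and abbreviate $\lb{Y_1,\lb{Y_2,\dots,\lb{Y_{r-1},Y_r}\dots}}$ to $\lb{Y_1,\dots,Y_r}$. The \emph{Serre relations} are
\begin{align}
&\Sym_z\lb{X_i(z_1),X_i(z_2),X_{i\pm1}(w)}=0&&(A_{ii}\neq0),\label{S3}\\
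&\Sym_z\lb{X_i(z_1),X_{i+1}(w_1),X_i(z_2),X_{i-1}(w_2)}=0&&(A_{ii}=0,\ mn\neq2),\label{S4}
\end{align}
and, if $mn=2$ and $A_{ii}\neq0$,
\begin{equation}\label{S5}
\begin{split}
&\Sym_z\Sym_w\lb{X_{i-1}(z_1),X_{i+1}(w_1),X_{i-1}(z_2),X_{i+1}(w_2),X_i(y)}\\
&\qquad=\Sym_z\Sym_w\lb{X_{i+1}(w_1),X_{i-1}(z_1),X_{i+1}(w_2),X_{i-1}(z_2),X_i(y)}.
\end{split}
\end{equation}

\subsection{Generalities on the \texorpdfstring{$\Es$}{Es}-modules}
The \emph{weight} of a common eigenvector of the $K_i^\pm(z)$ is its collection of eigenvalues. A module is \emph{tame} if it has a basis of eigenvectors with distinct weights. In that case every submodule is spanned by a part of this basis. A \emph{highest weight module} is a module generated by an eigenvector which all $E_i(z)$ annihilate.

Fix colors $i_1,\dots,i_r$. By an \emph{expression} we mean a linear combination of the $r!$ products of $F_{i_1}(z_1),\dots,F_{i_r}(z_r)$, taken in all possible orders, with coefficients in $\C[z_1^{\pm1},\dots,z_r^{\pm1}]$. Its \emph{symbol} is the rational function obtained on replacing each product by
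\[
\pm\prod_{a\text{ stands to the left of }b}\zeta_{i_ai_b}(z_a,z_b),
\]
where $\pm$ is the sign of the permutation of the odd currents.

\begin{lem}\label{symbol lem}
The quadratic and Serre relations for $F$ have zero symbol. This remains true if $q$ is replaced by $q^{-1}$ in the definition of $\lb{\cdot,\cdot}$.
\end{lem}
\begin{proof}
For the quadratic relations this is the definition of $g_{ij}$. Write $A_{ab}$, $M_{ab}$ for $A_{i_ai_b}$, $M_{i_ai_b}$. Then the symbol of $\lb{F_{i_1}(z_1),\dots,F_{i_r}(z_r)}$ is
\begin{equation}\label{nested}
\prod_{a=1}^{r-1}\frac{\prod_{b>a}(q^{-A_{ab}}d^{M_{ab}}z_a-z_b)-\prod_{b>a}(q^{A_{ab}}d^{M_{ab}}z_a-z_b)}{\prod_{b>a}(d^{M_{ab}}z_a-z_b)}.
\end{equation}
The operation $\Sym$ symmetrizes a symbol in variables of an even color and antisymmetrizes it in variables of an odd color. Put $\xi=q^{s_i}-q^{-s_i}$ and $[2]=q+q^{-1}$.

In \eqref{S4} we have $N\geq4$, so $A_{i+1,i-1}=0$. Hence in \eqref{S3} and \eqref{S4} a rescaling of $w,w_1,w_2$ removes $d$, and \eqref{nested} becomes, respectively,
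\[
-\xi^2\frac{z_1z_2(z_1+z_2-[2]w)}{(z_1-z_2)(z_1-w)(z_2-w)},\qquad
\xi^3\frac{z_1z_2w_1(w_2-w_1)}{\prod_{a,b}(z_a-w_b)}.
\]
The first function is antisymmetric in $z_1,z_2$ and the second is symmetric, as required.

In \eqref{S5} the colors $i\pm1$ are odd and $A_{i-1,i+1}=-A_{i\pm1,i}=s_i$. Rescale the $z_a$ to remove $d$ from the pairs $(z_a,w_b)$. Absorb the other powers of $d$ in two multiples $y',y''$ of $y$, paired with the $z_a$ and with the $w_a$, respectively. For the left bracket, \eqref{nested} becomes
\[
C\,(y'-w_2)(y''-z_2)\big(w_1w_2-y'(w_1+w_2)+[2]y'z_1-z_1^2\big),
\]
where $C=-\xi^4z_1z_2w_1w_2\prod_{a,b}(z_a-w_b)^{-1}\prod_a(z_a-y')^{-1}(w_a-y'')^{-1}$. Its antisymmetrization is
\[
C\,(z_1-z_2)(w_1-w_2)\big(z_1z_2+w_1w_2-y'(w_1+w_2)-y''(z_1+z_2)+[2]y'y''\big).
\]
This is invariant under $z_a\leftrightarrow w_a$, $y'\leftrightarrow y''$. That exchange permutes the odd currents evenly, so it produces the symbol of the right side of \eqref{S5}.

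Finally, inverting $q$, $d$ and all variables multiplies $\zeta_{ij}$ by $q^{A_{ij}}$. It therefore multiplies the symbols of all $r!$ products by one constant, and the last claim follows.
\end{proof}

\begin{lem}\label{auto lem}
Let $V=\bigoplus_{k\geq0}V_k$ carry series of operators $E_i(z)$, $F_i(z)$, $K_i^\pm(z)$ of degrees $-1,1,0$ which satisfy \eqref{KF} and \eqref{EF}. Suppose that no nonzero vector of positive degree is annihilated by all $E_i(z)$. Then every expression $Y$ with zero symbol acts on $V$ by zero.
\end{lem}
\begin{proof}
We use induction on the number $r$ of currents, the case $r=0$ being trivial. Apply \eqref{EF} and move the Cartan currents to the left by \eqref{KF}:
\[
(q-q^{-1})[E_j(y),Y]=\sum_{a:\ i_a=j}\delta(z_a/y)\big(K_j^+(z_a)Y_a^+-K_j^-(z_a)Y_a^-\big).
\]
Here $Y_a$ is obtained from $Y$ by deleting $F_j(z_a)$ from each product and inserting a factor $(-1)^{|j||i_b|}g_{i_bj}(z_b,z_a)$ for every $b$ which stood to the left of $a$. The series $Y_a^\pm$ is its expansion in $z_a^{\mp1}$. Up to sign, the symbol of $Y_a$ is that of $Y$ divided by $\prod_{b\neq a}\zeta_{ji_b}(z_a,z_b)$, so it is zero. Thus the coefficient of each power of $z_a$ in $Y_a^\pm$ is an expression in $r-1$ currents with zero symbol, and it acts by zero.

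So $Y$ supercommutes with all $E_j(y)$. By induction on $k$, the coefficients of $Y$ map $V_k$ to vectors of degree $k+r>0$ annihilated by all $E_j(y)$, that is, to zero.
\end{proof}

\section{Plane \texorpdfstring{$\s$}{s}-partitions}\label{comb sec}
\subsection{Slices and boundaries}
A \emph{diagram} is a proper subset $\la\subsetneq\Z_{>0}^2$ which is closed under decreasing the coordinates. The \emph{cell} $(k,l)$ lies in row $k$ and column $l$. A diagram consists of finitely many infinite rows and columns and finitely many other cells. Write $\la\prec_1\nu$ (resp.\ $\la\prec_{-1}\nu$) if $\la\subset\nu$ and $\nu\setminus\la$ has at most one cell in each row (resp.\ column).

A \emph{plane $\s$-partition}, or briefly a \emph{state}, is a sequence of diagrams $\pi=(\pi^t)_{t\in\Z}$, called \emph{slices}, which is constant for $t\gg0$ and for $t\ll0$ and satisfies
\begin{equation}\label{interlace}
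\pi^{t-1}\prec_{s_t}\pi^t\quad(t\leq0),\qquad \pi^t\prec_{s_t}\pi^{t-1}\quad(t>0).
\end{equation}
We identify $\pi$ with the set of \emph{boxes} $b=(t,k,l)$ such that $(k,l)\in\pi^t$. The box $b$ has color $t\bmod N$, and $|b|$ is the parity of this color. A box is \emph{addable} or \emph{removable} if adding or removing it gives a state, which we denote by $\pi\pm b$.

A \emph{class} $\mc P$ is the set of all states which differ from a given one in finitely many boxes. Its members have the same limit diagrams $\alpha_\pm=\pi^{t}$, $\pm t\gg0$, and the same infinite rows and columns in each slice. Let $\eta_t$ be the number of infinite columns minus the number of infinite rows of $\pi^t$. We call $\mc P$ \emph{colorless} if $\alpha_\pm$ are finite and $\sum_{t\equiv i}\eta_t$ does not depend on the color $i$.

\subsection{Heights}
A \emph{site} is a pair $v=(t,p)\in\Z^2$ with $p\equiv t\pmod2$. It has color $t\bmod N$ and \emph{content}
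\[
x_v=u\,d^{-\bar t}q^{p},
\]
where $u\in\C^\times$ is fixed. Since $\overline{t+N}=\bar t+m-n$, distinct sites of one color have distinct contents.

Put $p_t=\sgn(t)\,\bar t$. The box $b=(t,k,l)$ lies over the site $v=(t,p_t+2(l-k))$, and we set $x_b=x_v$. The boxes over a site form a \emph{stack}, ordered by $k$. The \emph{height function} of $\pi$ is
\[
h_\pi(t,p)=|t|+|p-p_t|+4\,\#\{\text{boxes of $\pi$ over }(t,p)\}.
\]
Draw arrows
\[
(t,p)\to(t,p\pm2),\qquad (t-1,p)\to(t,p+s_t),\qquad (t,p)\to(t-1,p+s_t)
\]
between sites, and give them lengths $2,1,1$, respectively. The arrows between slices $t-1$ and $t$ form a directed zigzag path, see Figure \ref{fig}. The \emph{slack} of an arrow $v\to w$ of length $\ell$ is $(h_\pi(v)-h_\pi(w)+\ell)/4$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
\foreach \xs/\dir in {0/1,6.5/-1}{
\begin{scope}[xshift=\xs cm]
\node at (0,0) {$v$};
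\foreach \xa/\ya in {-2/0,2/0,-1/1,1/1,-1/-1,1/-1}{\fill (\xa,\ya) circle (1.6pt);}
\foreach \xa/\ya/\xb/\yb in {-2/0/-1/1,-1/1/0/0,0/0/1/1,1/1/2/0}{
\draw[->,shorten >=6pt,shorten <=6pt] (\xa,-\ya)--(\xb,-\yb);
\draw[->,shorten >=6pt,shorten <=6pt] ({(\dir)*(\xa)},\ya)--({(\dir)*(\xb)},\yb);}
\draw[<->,dashed,shorten >=7pt,shorten <=7pt] (-2,0)--(0,0);
\draw[<->,dashed,shorten >=7pt,shorten <=7pt] (0,0)--(2,0);
\end{scope}}
\node at (-3.3,1) {\small $t+1$};
\node at (-3.3,0) {\small $t$};
\node at (-3.3,-1) {\small $t-1$};
\end{tikzpicture}
\caption{The two zigzag paths through a site, for $(s_t,s_{t+1})=(1,1)$ and $(1,-1)$. The coordinate $p$ increases to the right.}\label{fig}
\end{figure}

\begin{lem}\label{height lem}
Let $\pi$ be a set of boxes whose slices are constant for $t\gg0$ and for $t\ll0$, and which meets every stack in a finite initial segment. Then all slacks are integers, and $\pi$ is a state if and only if they are nonnegative.
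\end{lem}
\begin{proof}
Adjoin to $\pi$ all triples $(t,k,l)$ with $\min(k,l)\leq0$. The quantity $|t|+2(k+l)$ grows in steps of $4$ along a stack, and $h_\pi(v)$ is its largest value on $\pi$ over $v$.

The slices are diagrams if and only if $\pi$ is closed under decreasing $k$ or $l$ by one. Let $t',t''$ be adjacent integers with $|t''|=|t'|+1$, and let $s=s_{\max(t',t'')}$, so that $p_{t''}=p_{t'}+s$. Condition \eqref{interlace} says that $\pi$ is closed under the moves
\[
(t'',k,l)\mapsto(t',k,l),\qquad (t',k,l)\mapsto\begin{cases}(t'',k,l-1)&(s=1),\\(t'',k-1,l)&(s=-1).\end{cases}
\]
Each of these four kinds of moves goes backwards along an arrow and lowers $|t|+2(k+l)$ by its length, and every arrow arises in this way. The lemma follows.
\end{proof}

In particular, the union and the intersection of two states are states.

\begin{lem}\label{least lem}
A class $\mc P$ has a least element $\pi_\circ$. Every other $\pi\in\mc P$ has a removable box.
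\end{lem}
\begin{proof}
The slice $\pi^t$ contains its infinite rows and columns, and it contains $\alpha_\pm$ if $\pm t\geq0$. These boxes are common to all members of $\mc P$, and each member has finitely many others. As $\mc P$ is closed under intersection, it has a least element.

Among the sites with $h_\pi(v)>h_{\pi_\circ}(v)$, choose one with the largest $h_\pi(v)$. If an arrow $v\to w$ had zero slack in $\pi$, then $h_\pi(w)=h_\pi(v)+\ell>h_{\pi_\circ}(v)+\ell\geq h_{\pi_\circ}(w)$, contrary to the choice of $v$. So the top box over $v$ is removable.
\end{proof}

\subsection{Poles}
For $p\not\equiv t\pmod 2$, let $D_t(p)=\frac14\big(h_\pi(t,p+1)-h_\pi(t,p-1)\big)$. For a state this is $\pm\frac12$. Define the integer
\begin{equation}\label{order}
o_\pi(t,p)=\frac{s_t+s_{t+1}}2\big(D_t(p-1)+D_t(p+1)\big)-s_tD_{t-1}(p)-s_{t+1}D_{t+1}(p).
\end{equation}
It will be the order of the pole of a Cartan eigenvalue at $x_{(t,p)}$. Zeros count as poles of negative order.

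\begin{prop}\label{pole prop}
For every state $\pi$ and site $v$ we have $o_\pi(v)\leq1$. Equality holds if and only if there is an addable or a removable box over $v$, and these two cases exclude each other.
\end{prop}
\begin{proof}
Let $v=(t,p)$ and $h=h_\pi$. Take a piece $v_{-2}\to v_{-1}\to v\to v_1\to v_2$ of one of the two zigzag paths through $v$, and let $\sigma_1\sigma_2\sigma_3\sigma_4$ be the word of its slacks. Sites two steps apart are neighbors in a slice, so their heights differ by $\pm2$. Hence two consecutive slacks have sum at most $1$. Therefore
\[
\kappa:=\sigma_2+\sigma_3-\sigma_1-\sigma_4\leq1,
\]
with equality exactly for the words $0100$ and $0010$. On the other hand,
\[
4\kappa=h(v_2)-h(v_{-2})-2\big(h(v_1)-h(v_{-1})\big),
\]
so \eqref{order} is the average of $\kappa$ over the two paths. This proves the inequality.

The word $0100$ forces $h(t,p\pm2)=h(v)+2$. The word $0010$ forces $h(t,p\pm2)=h(v)-2$, and then there is a box over $v$. Thus $o_\pi(v)=1$ if and only if both words are $0100$ or both are $0010$. The first case says precisely that all four arrows entering $v$ have positive slack, and the second that all four arrows leaving $v$ do. By Lemma \ref{height lem}, these are the conditions for adding and for removing a box over $v$.
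\end{proof}

The other properties of $o_\pi$ follow from the linearity of \eqref{order}. For a box $b$ of color $j$, write $g_{i,b}(z)=g_{ij}(z,x_b)$.

\begin{lem}\label{linear lem}
Let $\pi$ be a state in a class $\mc P$.
\begin{enumerate}
\item If $b$ is addable, then $g_{i,b}(z)$ is a constant multiple of $\prod_v(1-x_v/z)^{o_\pi(v)-o_{\pi+b}(v)}$, where $v$ runs over the sites of color $i$.
\item The function $o_\pi$ determines $\pi$ within $\mc P$.
\item If $\pi^{t-1}=\pi^t=\pi^{t+1}$, then $o_\pi(t,p)=\delta_{t,0}\big(D_t(p+1)-D_t(p-1)\big)$.
\item The function $o_\pi$ has finite support, and
\[
\sum_po_\pi(t,p)=\delta_{t,0}+s_t(\eta_{t-1}-\eta_t)+s_{t+1}(\eta_{t+1}-\eta_t).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) A new box over $(t,p)$ changes $D_t(p\mp1)$ by $\pm1$. So $o_\pi$ changes by $\pm(s_t+s_{t+1})/2$ at $(t,p\mp2)$, by $\pm s_{t+1}$ at $(t+1,p\pm1)$, by $\pm s_t$ at $(t-1,p\pm1)$, and nowhere else. This agrees with the pole $d^{-M_{it}}q^{-A_{it}}x_b$ and the zero $d^{-M_{it}}q^{A_{it}}x_b$ of $g_{i,b}$.

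(2) Let $(t,p)$ be the lexicographically largest site at which the heights of two members of $\mc P$ differ. Then their functions \eqref{order} differ at $(t+1,p+1)$.

(3) We have $D_{t\pm1}(p)=D_t(p+p_t-p_{t\pm1})$. Substitute this in \eqref{order} and use
\begin{equation}\label{peak}
s_t(p_{t-1}-p_t)+s_{t+1}(p_{t+1}-p_t)=2\delta_{t,0}.
\end{equation}

(4) By (3), $o_\pi$ vanishes for large $|t|$. For fixed $t$ it vanishes for large $|p|$, since there $D_t(p)=\frac12\sgn p$ in each slice. By the computation in (1), changing a height function at one site does not change the sum. So we may keep only the infinite rows and columns, and then $D_t(p)=\frac12\sgn(p-\tilde p_t)$ with $\tilde p_t=p_t+2\eta_t$. The sum becomes $\frac12s_t(\tilde p_{t-1}-\tilde p_t)+\frac12s_{t+1}(\tilde p_{t+1}-\tilde p_t)$, and we apply \eqref{peak}.
\end{proof}

\section{MacMahon modules}\label{main sec}
\subsection{Explicit formulas}
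Fix a colorless class $\mc P$ and $K\in\C^\times$. For $\pi\in\mc P$ set
\begin{equation}\label{weight}
\phi_{\pi,i}(z)=C_{\pi,i}\,(K-K^{-1}u/z)^{\delta_{i,0}}\prod_{v\text{ of color }i}(1-x_v/z)^{-o_\pi(v)}.
\end{equation}
By Lemma \ref{linear lem}(4), the sum of $o_\pi$ over the sites of color $i$ is $\delta_{i,0}$. Hence $\phi_{\pi,i}$ is finite and nonzero at $0$ and $\infty$. Choose the constants $C_{\pi_\circ,i}$ so that $\phi_{\pi_\circ,i}(0)\phi_{\pi_\circ,i}(\infty)=1$. They are determined up to sign and do not depend on $K$. By Lemmas \ref{least lem} and \ref{linear lem}(1), we can define the other constants by
\begin{equation}\label{weight rule}
\phi_{\pi,i}=\phi_{\pi_\circ,i}\prod_{a\in\pi\setminus\pi_\circ}g_{i,a}.
\end{equation}
Then $\phi_{\pi,i}(0)\phi_{\pi,i}(\infty)=1$ for all $\pi$, by \eqref{g prop}. By Proposition \ref{pole prop}, all poles of $\phi_{\pi,i}$ are simple. For a box $b$ of color $i$ put
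\[
\rho(\pi,b)=\lim_{z\to x_b}(1-x_b/z)\,\phi_{\pi,i}(z).
\]

For a nonzero rational function $\varphi$, let $[\varphi]_x$ be the first nonzero coefficient of its expansion in powers of $1-x/z$. Choose any total order on the boxes and any constants $c_b\in\C^\times$, for example $c_b=1$. If $b$ has color $i$ and is addable to $\pi$, set
\begin{equation}\label{coefficients}
f(\pi,b)=c_b\prod_{a\in\pi\setminus\pi_\circ,\ a<b}(-1)^{|a||b|}[g_{i,a}]_{x_b},\qquad
e(\pi,b)=\frac{\rho(\pi,b)}{(q-q^{-1})f(\pi,b)}.
\end{equation}
Call a box $b\notin\pi_\circ$ \emph{prohibited} if it has color $0$ and $x_b=K^{-2}u$. The number $f(\pi,b)$ is never zero. By Proposition \ref{pole prop}, $e(\pi,b)=0$ if and only if $b$ is prohibited.

Let $\mc M_{\mc P}(u,K)$ be the superspace with basis $\ket\pi$, $\pi\in\mc P$, where $\ket\pi$ has degree $\#(\pi\setminus\pi_\circ)$ and parity $\sum_{a\in\pi\setminus\pi_\circ}|a|$. Define
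\begin{equation}\label{action}
\begin{aligned}
K_i^\pm(z)\ket\pi&=\phi_{\pi,i}^\pm(z)\ket\pi,\\
F_i(z)\ket\pi&=\sum_{b\text{ addable}}f(\pi,b)\,\delta(x_b/z)\ket{\pi+b},\\
E_i(z)\ket\pi&=\sum_{b\text{ removable}}e(\pi-b,b)\,\delta(x_b/z)\ket{\pi-b}.
\end{aligned}
\end{equation}
Here $\phi^\pm$ is the expansion in $z^{\mp1}$, and the sums are over boxes of color $i$. The sums are finite because $o_\pi$ has finite support.

\subsection{The module structure}
\begin{thm}\label{main thm}
Let $\mc P$ be a colorless class and let $u,K\in\C^\times$. Formulas \eqref{action} make $\mc M_{\mc P}(u,K)$ a tame highest weight $\Es$-module with highest weight vector $\ket{\pi_\circ}$. The states which contain a prohibited box span a submodule, and the quotient by it is irreducible. In particular, $\mc M_{\mc P}(u,K)$ is irreducible if $K^2\notin q_1^{\Z}q_2^{\Z}$.
\end{thm}
\begin{proof}
The relations among the $K_i^\pm(z)$ and relations \eqref{KF} follow from \eqref{weight rule} and the normalization of the weights. We check \eqref{EF} entry by entry.

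A diagonal entry can be nonzero only if $i=j$. By partial fractions and Proposition \ref{pole prop},
\[
\phi_{\pi,i}^+(w)-\phi_{\pi,i}^-(w)=\sum_b\rho(\pi,b)\,\delta(x_b/w),
\]
where $b$ runs over the addable and removable boxes of color $i$. The product $E_i(z)F_i(w)$ gives the terms with addable $b$. For removable $b$ we have $\rho(\pi,b)=-(-1)^{|i|}\rho(\pi-b,b)$ by \eqref{g prop}, so $-(-1)^{|i|}F_i(w)E_i(z)$ gives the other terms.

An off-diagonal entry leads from a state $\pi+a$ to a state $\pi+b$, where $a\neq b$ have colors $i,j$. Their intersection $\pi$ and their union $\pi+a+b$ are states. Both $o_\pi$ and $o_{\pi+b}$ equal $1$ at the site of $a$. So $\gamma=g_{ij}(x_a,x_b)$ is finite and nonzero, and $g_{ji}(x_b,x_a)=\gamma^{-1}$. Whether $a<b$ or $b<a$, we get
\[
\rho(\pi+b,a)=\gamma\rho(\pi,a),\qquad \frac{f(\pi+b,a)}{f(\pi,a)}=(-1)^{|i||j|}\gamma\,\frac{f(\pi+a,b)}{f(\pi,b)}.
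\]
Hence $e(\pi+b,a)f(\pi+a,b)=(-1)^{|i||j|}f(\pi,b)e(\pi,a)$, and the entry vanishes.

For the remaining relations, assume first that $K^2\notin q_1^\Z q_2^\Z$. Then no box is prohibited, since all contents lie in $uq_1^\Z q_2^\Z$. Suppose that a vector involves $\ket\pi$ with $\pi\neq\pi_\circ$. Take a removable box $b$ of $\pi$, of color $i$, and apply $E_i(z)$. The coefficient of $\ket{\pi-b}$ is a nontrivial combination of delta functions with distinct supports, so it is not zero. Lemmas \ref{symbol lem} and \ref{auto lem} now give the quadratic and Serre relations for $F$.

The transposed matrices $E_i'(z)=F_i(z)^T$, $F_i'(z)=E_i(z)^T$, with the same $K_i^\pm(z)$, also satisfy \eqref{KF} and \eqref{EF}, and the preceding argument applies to them. Up to a nonzero constant, transposition turns each relation for $E$ into the corresponding relation for $F'$, with $q^{-1}$ in place of $q$ in $\lb{\cdot,\cdot}$. So the same two lemmas give the relations for $E$. All matrix coefficients are Laurent polynomials in $K$, and therefore the relations hold for every $K$.

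The module is tame by Lemma \ref{linear lem}(2), so submodules are spanned by states. It is generated by $\ket{\pi_\circ}$, by Lemma \ref{least lem} and because $f\neq0$. The operators $E_i(z)$ annihilate $\ket{\pi_\circ}$ and never remove a prohibited box, which gives the stated submodule. From any state without prohibited boxes they lead down to $\ket{\pi_\circ}$ with nonzero coefficients. Hence the quotient is irreducible.
\end{proof}

\section{The modules of Bezerra and Mukhin}\label{compare sec}
We now translate Theorem \ref{main thm} into the notation of \cite{BM}. We treat the modules attached to the color $0$. The others are obtained by a cyclic shift of the colors and of $\s$.

\subsection{MacMahon modules with boundaries}\label{dictionary}
The \emph{arm} and the \emph{leg} of a cell $(k,l)$ are the sets of boxes $(t,k,l)$ with $t\geq0$ and with $t<0$. Their contents are $q_1^{-\bar t}q_2^{l-k}u$ and $q_3^{\bar t}q_2^{l-k}u$, respectively. Let $\la_l^{(k)},\mu_l^{(k)}\in\Z_{\geq0}\cup\{\infty\}$ be the numbers of boxes of $\pi$ in the arm and in the leg.

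In these terms, the arrays $\la,\mu$ weakly decrease in $k$ and $l$, and $\mu=0$ wherever $\la=0$. The cells with $\la=t$ (for $t>0$), or with $\la>0$ and $\mu=-t$ (for $t\leq0$), lie in distinct rows if $s_t=1$ and in distinct columns if $s_t=-1$. For $s_0=-1$ these are exactly the conditions of \cite[Section 5]{BM} on the layers $(\la^{(k)},\mu^{(k)})$. The case $t=0$ is their inequality $\ell(\la^{(k+1)})\leq\ell(\mu^{(k)})$.

A horizontal boundary $\alpha$ means that $\la=\mu=\infty$ on $\alpha$ and both are finite elsewhere, that is, $\alpha_+=\alpha_-=\alpha$. A vertical boundary $(\gamma,\epsilon)$ means that $(\la^{(k)},\mu^{(k)})=(\gamma,\epsilon)$ for large $k$. It is self-comparable if the constant sequence of these layers is a state. The states with these boundaries form one class $\mc P$. The sum $\sum_{t\equiv i}\eta_t$ is the number of boxes of color $i$ in the layer $(\gamma,\epsilon)$, so the two meanings of ``colorless'' agree.

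Thus $\mc M_{\mc P}(q_2^{\ell(\alpha)}u,q^{\ell(\alpha)}K)$ has the basis of the module $\mc M_0^{(\gamma,\epsilon),\alpha}(u)$ of \cite{BM}. Proposition \ref{coproduct prop} below shows that it has the same action. For $s_0=1$ the layers of \cite{BM} are the columns, and one interchanges rows and columns throughout.

Two points of wording in \cite{BM} should be read in the light of Section 6.4 of that paper. First, irreducibility requires genericity of $K^2$, as the example $K=q$ shows. Second, if both boundaries are present, the highest weight vector is the least state, which is the union of the two boundaries.

\subsection{Fock modules}\label{fock}
Put $\psi_r(z)=(q^r-q^{-r}z)/(1-z)$. Let $s=\pm1$ and $K=q^{-s}$. Let $\theta$ be a row of $r$ cells if $s=-1$, and a column of $r$ cells if $s=1$. Consider the following three classes with finite slices.
\[
\renewcommand{\arraystretch}{1.3}
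\begin{array}{c|c|l}
(\alpha_-,\alpha_+)&\text{condition}&\text{highest weight}\\ \hline
(\emptyset,\emptyset)&&(\psi_{-s}(u/z),1,\dots,1)\\
(\theta,\emptyset)&s_1=s&(\psi_{-s(r+1)}(q_2^{-sr}u/z),\psi_{sr}(q_1^{-s}u/z),1,\dots,1)\\
(\emptyset,\theta)&s_0=s&(\psi_{-s(r+1)}(q_2^{-sr}u/z),1,\dots,1,\psi_{sr}(q_3^{-s}u/z))
\end{array}
\]
The weights are read off from \eqref{order}, with suitable signs of $C_{\pi_\circ,i}$. In the first line, $o_{\pi_\circ}$ equals $1$ at $(0,0)$. In the second and third lines, $\pi_\circ^t=\theta$ for $\pm t\leq0$ and $\pi_\circ^t=\emptyset$ otherwise. Then $o_{\pi_\circ}$ equals $1$ at $(0,-2sr)$ and $(\pm1,s)$, and equals $-1$ at $(\pm1,s-2sr)$. All other values are zero.

The prohibited boxes lie over $(0,2s)$. A state avoids them if and only if all its slices lie in the first row (for $s=-1$) or in the first column (for $s=1$). So the irreducible tame quotients in Theorem \ref{main thm} have the bases and the highest weights of the Fock modules in \cite[Theorems 4.3--4.6]{BM}.

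\subsection{Coproduct formulas}
We recall how the action is written in \cite{BM}, in the case where the layers are rows. The case of columns is the same with $k$ and $l$ interchanged in the ordering.

Call arms and legs \emph{rods}. Order them by $k$, then by $l$, with the arm of a cell before its leg. An arm with $t$ boxes is a basis vector of a vector representation, and a leg with $-t$ boxes is a basis vector of a covector representation. Completely filled rods are omitted. Let $b$ be the last box present in the rod and $b'$ the first one absent. For an empty rod, $b$ is a fictitious box, whose color and content continue the formulas for that rod by one step. The weight of the rod is $\psi_{-s_t}(x_b/z)$ in the color of $b$, $\psi_{s_t}(x_{b'}/z)$ in the color of $b'$, and $1$ in the other colors. The current $E$ removes $b$ with coefficient $\delta(x_b/z)$, and $F$ adds $b'$ with coefficient $s_t\delta(x_{b'}/z)$.

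A vector of a Fock module is the tensor product of its rods. A vector of a MacMahon module is the tensor product of its rows, viewed as vectors of Fock modules. The currents act by
\[
\Delta E_i(z)=E_i(z)\otimes K_i^-(z)+1\otimes E_i(z),\qquad \Delta F_i(z)=F_i(z)\otimes1+K_i^+(z)\otimes F_i(z),
\]
and weights multiply. An infinite product is cut off far enough, and the weight of its tail is replaced by an explicit correction factor.

\begin{prop}\label{coproduct prop}
On the bases of Sections \ref{dictionary} and \ref{fock}, these formulas have no poles and preserve the span. They coincide with \eqref{action} for a suitable choice of the signs of $C_{\pi_\circ,i}$, of the order, and of the constants $c_b$.
\end{prop}
\begin{proof}
The argument is applied first to Fock modules and then to MacMahon modules. The union $\Omega$ of all rods preceding a given one is a state, hence so is $\pi\cup\Omega$.

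\emph{Weights.} We use \eqref{order} for any set with finitely many boxes in each stack. By the formulas above, adding a box $b$ to a rod $T$ multiplies its weight by $(g_{i,b})_i$, and the zeros and poles of the weight leave every finite set of sites as $T$ is filled. So the weight of $T$ has pole orders $o_\pi-o_{\pi\cup T}$. This expression is additive in $T$.

In a Fock module, let $\Omega$ consist of the rods of the first $r\gg0$ cells. The correction factor is $\psi_1(q_2^ru/z)$ in color $0$. By Lemma \ref{linear lem}(3), it is $q-q^{-1}u/z$ times a function with pole orders $o_{\pi\cup\Omega}$. Letting $r\to\infty$, we also see that the weight of a whole row $T$ has pole orders $o_\pi-o_{\pi\cup T}$.

In a MacMahon module, let $\Omega$ consist of the first $r\gg0$ rows. Slice $t$ of $\pi\cup\Omega$ has a single corner, at $l-k=\eta_t-r$. The function $o_{\pi\cup\Omega}$ is concentrated at these corners, with values given by Lemma \ref{linear lem}(4). Apart from the factor $K-K^{-1}u/z$, these are the pole orders of the correction factors written in \cite[Sections 5.2, 5.3]{BM}.

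So in both cases the total weight has the form \eqref{weight}. It has the same normalization and satisfies \eqref{weight rule}, hence it equals $\phi_\pi$ for a suitable choice of signs.

\emph{Poles and zeros.} Let $T$ be a tensor factor, that is, a rod or a row, and let $\Omega$ be the union of the earlier rods. Consider a term of $F_i(z)$ or $E_i(z)$ on $T$, which adds or removes a box $b$ over a site $v$. The weight of $T$ has a simple pole at $x_v$. Let $L$ and $R$ be the $i$-th components of the weights of the earlier and of the later factors. The coproduct multiplies the term by $\pm L(x_v)$ for $F$, and by $\pm R(x_v)$ for $E$.

For $F$, the box $b=(t,k,l)$ is addable to $\pi\cup\Omega$. So the pole order of $L$ is $o_\pi(v)-o_{\pi\cup\Omega}(v)=o_\pi(v)-1$. By Proposition \ref{pole prop}, $L(x_v)$ is finite, and it is nonzero exactly when $\pi$ has an addable or removable box over $v$. That box can only be $b$. Indeed, either $b$ is the bottom of its stack, or $T$ is a row containing $(t,k,l-1)$, in which case $(t,k-1,l-1)$ is present and not removable.

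For $E$, the pole order of $R$ is at most $o_{\pi\cup\Omega}(v)-1$. So $R(x_v)$ is finite, and it vanishes unless $\pi\cup\Omega$ has an addable or removable box over $v$. If $T$ is an empty arm, all slices of $\pi\cup\Omega$ coincide and $v$ lies in slice $-1$, so $R(x_v)=0$ by Lemma \ref{linear lem}(3). Otherwise $b=(t,k,l)$ belongs to $\pi\cup\Omega$; for an empty leg it is the first box of the preceding arm. The box $(t,k+1,l+1)$ is absent and not addable, because $(t,k+1,l)$ is absent in the Fock case and $(t,k,l+1)$ is absent in the MacMahon case. So $R(x_v)=0$ unless $b$ is removable from $\pi\cup\Omega$. This excludes an empty leg, and it implies that $b$ is removable from $\pi$.

\emph{Values.} Order the boxes by their rods, and by $|t|$ within a rod. Let $b$ be addable to $\pi$, and let $L,R$ now refer to all rods before and after the rod of $b$. Then $\phi_{\pi,i}(z)=L(z)\psi_s(x_b/z)R(z)$ with $s=\pm1$. The coefficients of $F$ and $E$ between $\ket\pi$ and $\ket{\pi+b}$ are $\varepsilon sL(x_b)$ and $\varepsilon R(x_b)$, where $\varepsilon$ is the sign of moving a current past the earlier rods. Their product is $\rho(\pi,b)/(q-q^{-1})$. Each box $a\in\pi\setminus\pi_\circ$ in an earlier rod multiplies $\varepsilon L$ by $(-1)^{|a||b|}g_{i,a}$, and the boxes preceding $b$ in its own rod do not depend on $\pi$. Since $L(x_b)=[L]_{x_b}$ and $[\,\cdot\,]_{x_b}$ is multiplicative, the two coefficients have the form \eqref{coefficients}.
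\end{proof}

\end{document}
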